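# A short, self-contained proof of the Gutkin–Tabachnikov theorem on billiard complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of billiard codes of length $n$ grows cubically in a rational Euclidean polygon, subexponentially in a spherical polygon, and exponentially in a hyperbolic polygon. We give short elementary proofs. The basic counting formula follows from the fact that an arc cuts a disc in two. We also give a short proof of Masur's quadratic bounds for saddle connections, which earlier proofs of the cubic estimate quote.

## 1. Introduction

Let $P$ be a compact polygon with connected interior and $p$ sides in the Euclidean plane, the hyperbolic plane or the sphere. It may be non-convex and may have holes. Its $p$ corners have angles in $(0,2\pi)$.

A billiard orbit stops if it touches a corner. Its segments between bounces are its *links*. An $n$-link orbit that touches no corner has a *code*, the sequence of the $n+1$ sides it meets. Let $F(n)$ be the number of these codes. A Euclidean polygon is *rational* if the angle between any two sides is a rational multiple of $\pi$. The letters $c,C$ denote positive constants that may change from line to line.

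**Main Theorem.**

- **(a)** If $P$ is a rational Euclidean polygon, then $cn^3\le F(n)\le Cn^3$ for all $n\ge1$.
- **(b)** If $P$ is spherical, then $F(n)=e^{o(n)}$.
- **(c)** If $P$ is hyperbolic, then the billiard map has topological entropy $h_{\rm top}>0$, and $F(n)=e^{h_{\rm top}n+o(n)}$.

These are the three main results of Gutkin and Tabachnikov [GT, Theorems 3–5], who prove the lower bound in (a) only for convex $P$. Their further results on outer billiards are not considered here.

### Previous proofs

Cassaigne, Hubert and Troubetzkoy [CHT] proved (a) for convex polygons. They express $F$ through counts of corner-to-corner orbits, using Cassaigne's formula for bispecial words, convexity of cells and Euler's formula. Bedaride [Be] and [GT] extended the method to non-convex polygons, the latter through a theory of piecewise convex transformations.

Krueger, Nogueira and Troubetzkoy [KNT] observe that the proof in [CHT] works for all simply connected polygons, while holes require correction terms. They state (a) for all rational polygons. This is the simplest earlier route that I know.

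All these proofs quote Masur's quadratic bounds [M1, M2]. Other proofs of his upper bound, both substantial, are due to Vorobets [V] and to Eskin and Masur [EM]; see also [D].

In [GT], parts (b) and (c) rest on the entropy theory of Gutkin and Haydn [GH]. Part (c) also uses hyperbolicity of the flow and Abramov's formula. Buzzi [Bu] proved a general zero-entropy theorem for piecewise isometries.

### What is new

The contribution is the proofs.

1. Proposition 1 gives an exact count for every Euclidean or hyperbolic polygon. It uses no bispecial words, Euler formula or convexity. With Masur's theorem it gives the cubic upper bound at once.
2. Lemma 2 gives the cubic lower bound directly, with holes allowed.
3. Parts (b) and (c) are proved by counting, without ergodic theory.
4. Section 6 proves Masur's upper bound from two short geometric lemmas and a pigeonhole argument. It uses no moduli space or integral inequalities.

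A reader who accepts Masur's theorem, as the earlier proofs do, needs only Sections 2–5. With Section 6, the proof uses only textbook facts.

## 2. Cutting discs

In Sections 2–4, $P$ is Euclidean or hyperbolic. We *unfold* an orbit into a geodesic by reflecting $P$ at each bounce. We need the standard fact that

$$\text{an orbit of length }\ell\text{ has at most }C(\ell+1)\text{ links.}\tag{1}$$

Indeed, a short enough piece of orbit can meet only the two sides of a single corner. If that corner has angle $\alpha$, unfolding shows that the piece has at most $1+\pi/\alpha$ bounces.

A *diagonal* is an oriented orbit from a corner to a corner; sides do not count. Let $D(k)$ be the number of diagonals with at most $k$ links. It is finite, since by unfolding a diagonal is determined by its two corners and the sides it meets.

The phase space $U_0$ consists of the inward unit vectors based at interior points of sides. It is a disjoint union of $p$ open rectangles. Let $U_n$ be the open set of vectors whose first $n$ links touch no corner, and let $\Phi(n)$ be its number of components. The code is locally constant on $U_n$, so $F(n)\le\Phi(n)$.

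**Proposition 1.** $\displaystyle \Phi(n)=p+\sum_{k=1}^n\bigl(p+D(k)\bigr)$.

*Proof.* Consider the directions pointing from a corner into the interior of $P$ whose first $k$ links meet no further corner. They form $p$ open intervals with $D(k)$ points removed, hence $p+D(k)$ open intervals.

Reversing these $k$-link orbits gives a bijection onto $U_{k-1}\setminus U_k$. On each interval the sequence of sides is constant, so unfolding shows that reversal is a homeomorphism onto its image. Thus $U_{k-1}\setminus U_k$ is a disjoint union of $p+D(k)$ open arcs.

Along each arc, the $k$th link runs from a fixed side $s$ to a fixed corner $v$. Delete the arcs from $U_{k-1}$ one at a time, in order of increasing distance from $v$ to the line containing $s$.

Each arc is closed in the set from which it is deleted. To see this, let $u\in U_{k-1}$ be a limit of points of the arc. Their $k$th links converge to a segment in $P$ from $s$ to $v$. If this segment meets $\partial P$ only at its ends, then $u$ lies on the arc. Otherwise, since the segment stays in $P$, its first contact with $\partial P$ after leaving $s$ is at a corner. That corner is nearer than $v$ to the line of $s$, so $u$ has already been deleted.

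By the Jordan–Schoenflies theorem, deleting from an open disc a closed subset homeomorphic to $\mathbb R$ leaves two open discs. We start with $p$ discs, and each deletion adds one. ∎

**Remark.** For convex $P$, the unfolded lines with a given code are those having prescribed corners on their left and on their right. These conditions are linear (in the hyperbolic case, use the Klein model). So they define a connected set, and $F=\Phi$. This is the formula of [CHT].

For general $P$, the function $f(n)$ of [GT, Theorem 2] is $\Phi(n+1)$. Proposition 1 therefore gives that theorem too, and shows that the factor $2$ before the sum in the 2004 version should be $1$. This does not affect growth rates.

## 3. Rational polygons

Let $P$ be Euclidean. Fix a corner $v$ of angle less than $\pi$, for example at an extreme point of the convex hull. Let $D_v(k)$ count the diagonals from $v$ with at most $k$ links.

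**Lemma 2.** $F(n)-F(n-1)\ge D_v(n)/p$.

*Proof.* Let $W_k$ be the set of words $s_1\dots s_k$ of sides met by $k$-link orbits that leave $v$ and meet no further corner. Each word of $W_{k-1}$ is followed by an open set of directions, so it extends to a word of $W_k$. It is the itinerary of at most $p$ diagonals from $v$ with exactly $k$ links, one for each corner of the last unfolded copy of $P$.

If it is the itinerary of such a diagonal, it has at least two extensions. Indeed, one of the two sides at the final corner, say $b$, makes an interior angle less than $\pi$ with the last link. Nearby rays from $v$ on one side of the diagonal hit $b$ next, and those on the other side miss it. Hence
$$|W_k|-|W_{k-1}|\ge \bigl(D_v(k)-D_v(k-1)\bigr)/p,$$
and so $|W_n|\ge D_v(n)/p$.

Every code with $n$ letters extends to the left, since its orbits form an open set and those that come directly from a corner lie on finitely many curves. Each word of $W_n$ extends to the left in at least two ways: slide the starting point slightly from $v$ along either side, keeping the direction. Thus $F(n)-F(n-1)\ge|W_n|$. ∎

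Let $X$ be a compact connected translation surface, and let $\Sigma\subset X$ be a nonempty finite set containing all cone points. A *(saddle) connection* is a straight segment that meets $\Sigma$ exactly at its ends. The following theorem is proved in Section 6.

**Theorem M (Masur).** There are at most $CL^2$ connections of length at most $L$. For large $L$, at least $cL^2$ of them leave any given point of $\Sigma$.

*Proof of (a).* The standard unfolding glues finitely many reflected copies of a rational polygon into a translation surface $X$. Let $\Sigma$ consist of the copies of the corners. The connections are the lifts of the diagonals and sides, and each of these has boundedly many lifts.

A $k$-link diagonal has length at most $k\operatorname{diam}P$. Together with (1) and Theorem M, this gives $D(k)\le Ck^2$, and $D_v(k)\ge ck^2$ for large $k$. Proposition 1 now gives $F(n)\le Cn^3$. Summing Lemma 2 gives $F(n)\ge cn^3$. ∎

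## 4. Hyperbolic polygons

Since $F(m+n)\le F(m)F(n)$, the limit $h=\lim\frac1n\log F(n)$ exists. To prove (c), we show that $h>0$ and that $h=h_{\rm top}$.

**Positivity.** We use volume growth, in the spirit of Manning [Ma]. Fix an interior point $x$ of $P$. Almost every ray from $x$ is the unfolding of an orbit that never meets a corner. By (1), the disc of radius $R$ about $x$ is therefore covered, up to a null set, by at most
$$1+\sum_{0\le k\le C(R+1)}F(k)$$
unfolded copies of $P$. Its area is $2\pi(\cosh R-1)$. Hence $h>0$.

**Entropy.** The topological entropy of the billiard map $T$ is the supremum, over finite polygonal partitions $\mathcal Q$ of the phase space, of the exponential growth rate of the number of atoms of $\bigvee_{j<n}T^{-j}\mathcal Q$ [GH]. As in [GT], the straight lines of the phase space are the *pencils*: the families of lines that, in the Klein model, pass through a given point of the projective plane.

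The partition by sides has growth rate $h$. It therefore suffices to fix finitely many pencils, delete from $U_n$ their preimages under $T^0,\dots,T^{n-1}$, and show that at most $Cn^2F(n)$ components remain.

Fix a code. Unfolding identifies its orbits with an open subset $O$ of the sphere of oriented projective lines. The lines through a given point form a great circle. Draw these circles for all corners and pencil centres in the $n$ unfolded copies of $P$. There are $O(n)$ circles, so they cut the sphere into $O(n^2)$ faces.

If a limit of lines in $O$ passes through no unfolded corner, it crosses the same unfolded sides transversally and its links stay in the same copies of $P$. So it belongs to $O$. Thus each face lies in $O$ or is disjoint from $O$. Every remaining component with this code contains a face, so there are $O(n^2)$ such components. This proves (c). ∎

**Remark.** In [GH] curved edges are also allowed, and [GT] evaluate the entropy on a generating partition, namely the components of $U_2$. That convention gives the same number. The case of no pencils above shows that $\Phi$ has growth rate $h$. The partition is generating because two geodesics crossing the same bi-infinite sequence of unfolded sides stay a bounded distance apart, and so coincide.

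## 5. Spherical polygons

We describe every itinerary by a short message. The descent from the sphere to a circle to a pair of points follows the idea of Buzzi's induction on dimension [Bu].

Triangulate $P$ by small geodesic triangles, with the corners among the vertices. Every code is realised by an orbit that never meets a vertex. A link has length at most $2\pi$, so it crosses boundedly many triangles. It therefore suffices to show that the number $G(n)$ of itineraries through $n$ triangles, starting from a boundary edge, is $e^{o(n)}$.

Unfold such an orbit onto a great circle, and let $x\in S^2$ be the pole on its left. In the $j$th unfolded triangle, let $u_j\in S^2$ be the vertex opposite the entry edge. The exit edge is determined by the sign $\varepsilon_j$ of $\langle x,u_j\rangle\neq0$. Two facts follow.

- The vector $u_j$ is determined by the initial edge and $\varepsilon_1,\dots,\varepsilon_{j-1}$.
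- For each $m$, any $m$ consecutive vectors $u_j$ form one of finitely many configurations up to $O(3)$.

Fix $k$. Choose $\eta\in(0,1)$ so that, for any two among $k$ consecutive vectors, $|u\times u'|$ is zero or exceeds $2\eta$. Next fix a multiple $m$ of $k$. Choose $\delta>0$ so that, for any three among $m$ consecutive vectors, $|\det(u,u',u'')|$ is zero or exceeds $3\delta$. Cut $1,\dots,n$ into *blocks* of $m$ indices, and these into *sub-blocks* of $k$ indices.

Choose $x_0$ within $\delta$ of $x$ from a fixed finite $\delta$-net of $S^2$. Call $u_j$ *doubtful* if $|\langle x_0,u_j\rangle|\le\delta$. Three doubtful vectors have $|\det|\le3\delta$. Hence the doubtful vectors of one block span at most a plane.

Suppose they span a plane $V$. Identify $V$ with $\mathbb R^2$ by applying Gram–Schmidt to the block's first doubtful vector and the first doubtful vector not parallel to it. Let $y$ be the normalised projection of $x$ to $V$; the projection is nonzero because no $\langle x,u_j\rangle$ vanishes. Choose $y_0$ within $\eta$ of $y$ from a fixed $\eta$-net of the unit circle, of size at most $C/\eta$.

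Call a doubtful $u_j$ *very doubtful* if it is not parallel to the first doubtful vector of its block and $|\langle y_0,u_j\rangle|\le\eta$. Two such vectors in one block have $|u\times u'|\le2\eta$. Hence those in one sub-block are all parallel.

The message records the following, with undefined entries filled arbitrarily:

- the initial edge and $x_0$;
- for each block, $y_0$ and the sign $\varepsilon_j$ of its first doubtful vector;
- for each sub-block, the sign $\varepsilon_j$ of its first very doubtful vector.

The message determines all the signs in turn. Suppose the signs before $\varepsilon_j$ are known, so that $u_1,\dots,u_j$ are known.

1. If $u_j$ is not doubtful, then $\varepsilon_j$ is the sign of $\langle x_0,u_j\rangle$.
2. If it is parallel to the first doubtful vector of its block, the block's recorded sign gives $\varepsilon_j$.
3. Otherwise $V$ and its coordinates are already known. If $|\langle y_0,u_j\rangle|>\eta$, then $\varepsilon_j$ is the sign of $\langle y_0,u_j\rangle$. If not, $u_j$ is very doubtful, and the sub-block's recorded sign gives $\varepsilon_j$.

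Counting messages gives $G(n)\le C_\delta\,(2C/\eta)^{\lceil n/m\rceil}\,2^{\lceil n/k\rceil}$. Therefore
$$\limsup_{n\to\infty}\frac{\log G(n)}n\le\frac{\log(2C/\eta)}m+\frac{\log2}k .$$
Since $\eta$ does not depend on $m$, we may let $m\to\infty$ and then $k\to\infty$. This proves (b). ∎

## 6. Proof of Masur's theorem

Scale $X$ to have area $1$. We identify a connection with its vector in $\mathbb R^2$, up to sign, when measuring it. Two distinct connections *cross* if they share an interior point. Parallel connections never cross.

We use two standard facts. The number $N(L)$ of unoriented connections of length at most $L$ is finite. A set of pairwise non-crossing connections has at most $d$ members, where $d$ is the number of edges of a triangulation of $X$ with vertex set $\Sigma$.

The ideas of stretching the metric across a direction and of inducting on non-crossing systems come from [KMS, M2]. The empty discs in Lemma 3 are those of the Gabriel graph in computational geometry.

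### 6.1. Two lemmas

In these lemmas, lengths and areas are measured in an arbitrary inner-product norm $\|\cdot\|$ on $\mathbb R^2$. Changing the norm changes the flat metric on $X$, but not its connections. A *dyadic range* is an interval $(2^i,2^{i+1}]$ with $i\in\mathbb Z$.

**Lemma 3.** Suppose every connection has length at least $\sigma>0$. Let $\lambda$ be a linear functional on $\mathbb R^2$ and let $R\ge2$. Then the numbers $|\lambda(\gamma)|$, over connections with $\|\gamma\|\le R\sigma$, meet at most $C\log R$ dyadic ranges. Here $C$ depends only on $d$.

*Proof.* Call $\gamma$ *basic* if the closed disc with diameter $\gamma$ develops into $X$ along $\gamma$ and meets $\Sigma$ only at the ends of $\gamma$.

Two basic connections cannot cross. If they did, developing both from a crossing point would give the diagonals of a convex quadrilateral. One of its vertices has angle at least $\pi/2$, and so lies in the closed disc on the diagonal joining its two neighbours. That vertex maps to $\Sigma$, a contradiction. Hence there are at most $d$ basic connections.

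If $\gamma$ is not basic, inflate a circular segment with chord $\gamma$, on a suitable side, until its arc first meets $\Sigma$ away from the ends. This happens no later than the semicircle. Joining that point to the ends of $\gamma$ gives connections $\gamma',\gamma''$ with
$$\gamma=\gamma'+\gamma'',\qquad \|\gamma'\|^2+\|\gamma''\|^2\le\|\gamma\|^2 .$$
By iteration, a connection of length at most $R\sigma$ is a signed sum of at most $R^2$ basic vectors.

Suppose the values $|\lambda(\gamma)|$ meet $2k$ dyadic ranges. Select $k$ values, each more than twice the previous one. Their $2^k$ subset sums are distinct. Each sum is an integer combination of the values of $\lambda$ on the basic vectors, with coefficients of size at most $kR^2$. Thus $2^k\le(2kR^2+1)^d$, which gives $k\le C\log R$. ∎

Let $I$ be a nonempty finite set of connections. A *fence* for $I$ is a maximal set of pairwise non-crossing connections, none of which crosses a member of $I$. It may be empty.

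**Lemma 4.** Let $I$ have total length $\ell$, and suppose $\operatorname{area}X>4\ell^2$. Then every fence $K$ for $I$ contains a connection of length at most $2\ell$.

*Proof.* Suppose not. In particular $I\cap K=\emptyset$. Cut $X$ along $I\cup K$ into compact surfaces with boundary, called *pieces*.

Every boundary corner not in $\Sigma$ comes from a crossing and has angle less than $\pi$. A locally shortest path in a piece cannot pass through such a corner. So if its ends are in $\Sigma$, it is a chain of connections that cross no member of $I\cup K$. By maximality these connections belong to $K$. Therefore:

$(*)$ No piece contains a nonconstant locally shortest path of length at most $2\ell$ with ends in $\Sigma$.

Let $\Gamma$ be a boundary circle of a piece $Q$, and suppose $\Gamma$ includes part of $I$. If it also included a member of $K$, a maximal run of parts of $I$ would join two distinct points of $Q$ lying over $\Sigma$. That run has length at most $2\ell$, so a shortest path between its ends would contradict $(*)$. Thus $\Gamma$ consists only of parts of $I$, and its length $\|\Gamma\|$ is at most $2\ell$.

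If $\Gamma$ were not contractible in $Q$, take a shortest loop in its free homotopy class. This loop either passes through $\Sigma$ or can be translated sideways until it does. (A straight loop touching $\partial Q$ outside $\Sigma$ runs along a boundary edge to its end, which must be in $\Sigma$.) This again contradicts $(*)$. So $Q$ is a disc bounded by $\Gamma$.

On this disc the coordinate $x$ is single-valued, and we may take it to vanish somewhere on $\Gamma$. Then $\operatorname{area}Q=\oint_\Gamma x\,dy\le\|\Gamma\|^2$. Such discs are glued only to one another, so they fill the connected surface $X$. Their perimeters sum to $2\ell$. Hence $\operatorname{area}X\le4\ell^2$, a contradiction. ∎

### 6.2. The upper bound

The function $N(r)/r^2$ attains its maximum on every interval $(0,L_0]$. It therefore suffices to prove $N:=N(L)\le CL^2$ for those $L\ge1$ that satisfy
$$N(r)\le (r/L)^2N\qquad\text{for all } r\le L.\tag{2}$$
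List the connections with length in $(L/2,L]$ in order of direction in $[0,\pi)$. By (2), there are at least $3N/4$ of them.

**Blocks.** Fix an integer $M>d$. Cut the list into *blocks* of $M$ consecutive connections, ignoring any remainder. The directions in a block $I$ span an interval of length $w_I$. We have $w_I>0$, because at most $d$ connections are parallel. These intervals have disjoint interiors.

Call $I$ *narrow* if $w_I<(4ML)^{-2}$. Then
$$\text{at most }16\pi M^2L^2\text{ blocks are not narrow.}\tag{3}$$
For a narrow block $I$, put the $y$-axis along its first member and set
$$\|(x,y)\|_I^2=\Bigl(\frac{x}{Lw_I}\Bigr)^2+\Bigl(\frac yL\Bigr)^2 .$$
In this norm each member of $I$ has length at most $2$, while $X$ has area $1/(L^2w_I)>16M^2$.

Say that a connection $\beta$ is *near* $I$ if $\|\beta\|_I\le4M$. By Lemma 4,
$$\text{every fence for a narrow block }I\text{ contains a connection near }I.\tag{4}$$

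Let $t(I)L$ be the least ordinary length of a connection near $I$. Then $0<t(I)\le1$. Since $\|\beta\|_I\ge|\beta|/L$, every connection $\beta$, near $I$ or not, has $\|\beta\|_I\ge t(I)$.

**Claim.** For $0<t\le1$, any connection $\beta$ is near at most $C_Mt^{-3/2}$ narrow blocks with $t(I)\ge t$. The constant $C_M$ depends only on $M$ and $d$.

*Proof.* Constants in this proof depend only on $M$ and $d$. Let $I$ be such a block, and let $\alpha_I\in[0,\pi/2]$ be the largest angle between $\beta$ and a member of $I$. We have $|\beta|\ge tL$, and the $x$-component of $\beta$ has size at most $4MLw_I$. Hence
$$w_I/2\le\alpha_I\le Cw_I/t .$$
The blocks with $\alpha_I\in(a,2a]$ thus have intervals of length at least $ta/C$, all within angle $6a$ of $\beta$. So each dyadic range of $\alpha_I$ accounts for $O(1/t)$ blocks.

To count the ranges, let $J$ be the widest of the blocks under consideration. Every member of any of these blocks makes an angle $O(w_J/t)$ with $\beta$, hence also with the first member of $J$. It therefore has $\|\cdot\|_J=O(1/t)$. On the other hand, every connection has $\|\cdot\|_J\ge t$.

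Apply Lemma 3 in the norm $\|\cdot\|_J$, with $\sigma=t$, $R=O(t^{-2})$, and $\lambda$ the ordinary component perpendicular to $\beta$. The member $\gamma$ of $I$ that attains $\alpha_I$ satisfies $L\alpha_I/\pi\le|\lambda(\gamma)|\le L\alpha_I$. So the numbers $\alpha_I$ meet $O(\log(2/t))$ dyadic ranges. The total is $O(t^{-1}\log(2/t))=O(t^{-3/2})$. ∎

For $0<\epsilon<1$, charge each narrow block with $t(I)<\epsilon$ to a shortest connection near it. By the Claim, a connection of length $tL$ is charged at most $C_Mt^{-3/2}$ times. By (2), the number of these blocks is therefore at most
$$\sum_{i\ge0}C_M(2^{-i-1}\epsilon)^{-3/2}\,N(2^{-i}\epsilon L)\le C_M'\,\epsilon^{1/2}N.\tag{5}$$

**Nested blocks.** Put $\theta=1/(8(d+1))$. For each $M$, first choose $\epsilon=\epsilon(M)\in(0,1)$ and then an integer $k=k(M)\ge2$ such that
$$MC'_M\epsilon^{1/2}\le\theta,\qquad d\,C_M\epsilon^{-3/2}\le\theta k .$$
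Set $M_0=d+1$ and $M_{j+1}=k(M_j)M_j$ for $0\le j\le d$. These numbers depend only on $d$.

Discard fewer than $M_{d+1}$ connections from the end of the list, so that the blocks of sizes $M_0,\dots,M_{d+1}$ form nested partitions. Choose a fence for each block, starting with the largest blocks. The members of a parent's fence cross no member of a child, so we can choose the child's fence to contain the parent's.

Call a block *stable* if its fence equals its parent's. Each listed connection lies in $d+2$ nested blocks, whose fences have between $0$ and $d$ members. Hence **every listed connection lies in a stable block**.

Now count the connections in stable blocks of one size $M=M_j$, where $0\le j\le d$.

- Blocks that are not narrow contain $O(L^2)$ connections, by (3).
- Narrow blocks with $t(I)<\epsilon$ contain at most $\theta N$ connections, by (5).
- By (4), each remaining stable block has a member of its parent's fence near it. That fence has at most $d$ members. By the Claim, at most $dC_M\epsilon^{-3/2}\le\theta k$ of the $k$ children of any parent are of this kind. So these blocks contain at most $\theta N$ connections.

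Summing over the $d+1$ sizes gives
$$\tfrac34N-M_{d+1}\le2(d+1)\theta N+O(L^2)=\tfrac14N+O(L^2).$$
Since $L\ge1$, we conclude that $N=O(L^2)$. ∎

### 6.3. The lower bound

This is the usual Dirichlet-type deduction from the upper bound; compare [D, §3]. Fix $q\in\Sigma$ and $L\ge2$. Choose any direction at $q$ and call it vertical.

We claim that some connection leaves $q$ with its vector in $B=[-2/L,2/L]\times[0,L]$. If not, the rays from $q$ define a continuous map $B\to X$ that sends $B\setminus\{0\}$ into $X\setminus\Sigma$, locally by translations. The rectangle $[-1/L,1/L]\times(0,L]$ has area $2$, so it contains distinct points $z,z'$ with the same image. Take $z'$ no lower than $z$. Then $(1-s)z$ and $z'-sz$ have the same image for all $0\le s\le1$. So $z'-z\in B\setminus\{0\}$ maps to $q$, a contradiction.

Thus every direction is within angle $\pi/(L|\gamma|)$ of an oriented connection $\gamma$ leaving $q$ with $|\gamma|\le2L$. Summing over these connections gives
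$$\sum_\gamma\frac1{|\gamma|}\ge L .$$
By the upper bound and a dyadic summation, the terms with $|\gamma|\le\epsilon L$ contribute at most $C\epsilon L$. For a small fixed $\epsilon$, this is at most $L/2$. Each other term is at most $1/(\epsilon L)$, so there are at least $\epsilon L^2/2$ of them.

This proves Theorem M and completes the proof of the Main Theorem. ∎
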